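# Semi-supervised multiple testing: the FDR bounds by deleting the minimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the null distribution is known only through a sample of size $n$, the Benjamini–Hochberg (BH) procedure can be run on empirical $p$-values. Mary and Roquain (2021) showed that, for $m$ tests with $m_0$ true nulls, its false discovery rate (FDR) at level $\alpha$ lies between $m_0\lfloor\alpha(n+1)/m\rfloor/(n+1)$ and $\alpha m_0/m$. We prove both bounds by one short induction, whose step deletes the smallest observation. It needs no stopping theorem, no positive dependence property and no auxiliary $p$-values. We also prove in a few lines a sharper form of their second theorem, which says that no procedure can mimic the oracle when $n/m$ is small.

## 1 Introduction

### 1.1 Background

In semi-supervised multiple testing, the user compares $m$ test statistics with a *null training sample* (NTS) of size $n$, drawn from the unknown null distribution. Ranking each statistic against the NTS gives an empirical, or conformal, $p$-value, to which the procedure of Benjamini and Hochberg (1995) can be applied. This method is used for galaxy detection and, more widely, for novelty detection.

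These $p$-values share one NTS, so they are dependent even when the observations are independent. The main theorem of Mary and Roquain (2021, Theorem 3.1) states that the FDR is nevertheless at most $\alpha m_0/m$. It also gives a lower bound, which matches the upper bound when $\alpha(n+1)/m$ is an integer.

### 1.2 Contributions

**Main contribution.** We prove this two-sided theorem by induction on the total sample size. Written in terms of ranks, the procedure has a single parameter, $c=\alpha(n+1)/m$. We keep $c$ fixed and let the sample shrink. There are three cases:

- if $cm<1$, nothing is rejected;
- if $cm\ge n+1$, everything is rejected;
- otherwise, deleting the smallest observation changes neither the rejection set nor the mean of $m_0/(n+1)$.

The lower bound needs one more observation: an integer smaller than $n+1$ is at most $n$.

**Secondary contribution.** We give a short proof of the other theorem of Mary and Roquain (2021, Theorem 5.1), the impossibility of mimicking the oracle when $n\le\gamma m$. Its error term improves from order $\gamma^{1/3}$ to $\gamma\log(e/\gamma)$.

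### 1.3 Related works

**Martingale proofs.** Weinstein et al. (2017), following Barber and Candès (2015), obtain the upper bound by optional stopping. Mary and Roquain (2021) found the same supermartingale independently, after rewriting BH as a stopping rule. They derive the lower bound by analysing a remainder term, an argument that Marandon et al. (2024) describe as "particularly involved".

These works are the closest to ours. Scanning the data from the smallest value is their idea, and identity (A.1) below is the one-step identity of their supermartingale. For the upper bound, our induction is an elementary recasting of their argument. What is new, to our knowledge, is the inductive statement (L) of Appendix A. It makes the lower bound follow from the same three cases, with no remainder to analyse.

**Positive dependence.** Bates et al. (2023) show that the empirical $p$-values are positively regression dependent, and then invoke the theorem of Benjamini and Yekutieli (2001). This gives the upper bound only.

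**Leave-one-out proofs.** The simplest earlier proof of both bounds that we know is that of Marandon et al. (2024, Theorem 3.4 and Corollary 3.5). For each true null, it builds a second family of $p$-values by pooling that statistic with the NTS. It then shows that the null $p$-value is uniform on its grid and independent of the new family. Finally, a lemma on step-up procedures compares the outputs of BH on the two families. Our proof needs none of these three steps.

Jin and Candès (2023) use a similar construction, and Gao (2026, Theorem 4) gives a short version based on monotonicity. Both obtain only an upper bound.

**Inductive proofs.** The original argument of Benjamini and Hochberg (1995), for independent $p$-values, is an induction on the number of hypotheses. Our induction also resembles the classical proof of the ballot theorem by removing the last vote.

### 1.4 Organization of the paper

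Section 2 fixes the notation. Section 3 states the FDR bounds and Section 4 the impossibility result. Section 5 concludes. The two proofs, which are independent of each other, are in Appendices A and B.

## 2 Preliminaries

### 2.1 Setting

The data are $Z=(Y_1,\dots,Y_n,X_1,\dots,X_m)\in\mathbb R^{n+m}$, with law $P$. The $Y_j$ form the NTS and have a common continuous marginal $P_0$. The set of true nulls is $\mathcal H_0=\{i: X_i\sim P_0\}$, and $m_0=|\mathcal H_0|$.

We call $Y_1,\dots,Y_n$ and $X_i$, $i\in\mathcal H_0$, the *null observations*. The other $X_i$ are the *alternatives*. We assume that

$$
\text{the law of $Z$ is invariant under permutations of the null observations.}\tag{Exch}
$$

Mary and Roquain (2021) assume that the null observations are exchangeable and independent of the alternatives, which implies (Exch).

### 2.2 Procedures, criteria and $p$-values

A procedure is a measurable map from $Z$ to a set $R\subseteq\{1,\dots,m\}$ of rejected hypotheses. Its false discovery rate and true discovery proportion are

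$$
\mathrm{FDR}(P,R)=\mathbb E\left[\frac{|R\cap\mathcal H_0|}{1\vee|R|}\right],\qquad
\mathrm{TDP}(P,R)=\frac{|R\setminus\mathcal H_0|}{1\vee(m-m_0)}.
$$

The oracle $p$-values are $p_i=P_0([X_i,\infty))$. The empirical $p$-values are $\hat p_i=r_i/(n+1)$, where

$$
r_i=1+|\{j: Y_j\ge X_i\}|\in\{1,\dots,n+1\}
$$

is called the *rank* of $X_i$.

### 2.3 BH procedures

At level $\alpha\in(0,1)$, the BH procedure finds the largest $k\in\{0,\dots,m\}$ such that at least $k$ of the $p$-values are at most $\alpha k/m$. It rejects the hypotheses whose $p$-values are at most this threshold. We write $\mathrm{BH}^*_\alpha$ when it is applied to the $p_i$, and $\widehat{\mathrm{BH}}_\alpha$ when it is applied to the $\hat p_i$.

For $c\ge0$, put

$$
S_k=\{i: r_i\le ck\},\qquad \hat k=\max\{k\in\{0,\dots,m\}: |S_k|\ge k\},\qquad R_c=S_{\hat k}.
$$

By definition, $\widehat{\mathrm{BH}}_\alpha=R_c$ for $c=\alpha(n+1)/m$. The rule $R_c$ also makes sense when $n=0$ or $m=0$.

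## 3 FDR control

**Theorem 3.1** (Mary and Roquain, 2021). *Let $n,m\ge1$ and $\alpha\in(0,1)$, and let $P$ satisfy* (Exch). *Then*

$$
\mathrm{FDR}(P,\widehat{\mathrm{BH}}_\alpha)\le\frac{\alpha m_0}{m}.
$$

*If the null observations are almost surely distinct, then also*

$$
\mathrm{FDR}(P,\widehat{\mathrm{BH}}_\alpha)\ge\frac{m_0}{n+1}\left\lfloor\frac{\alpha(n+1)}{m}\right\rfloor ,
$$

*so that the FDR equals $\alpha m_0/m$ whenever $\alpha(n+1)/m$ is an integer.*

Appendix A contains the proof. The distinctness condition is not written in the original statement, but it is implicit there, since the lower bound is false without it.

**Example 3.2** (Ties). Take $n=m=1$ and $\alpha=1/2$, and let $X_1=Y_1$ be uniform on $(0,1)$. Then (Exch) holds and $P_0$ is continuous. But $\hat p_1=1$, so the FDR is $0$, whereas the lower bound would be $1/2$.

Distinctness is automatic for independent null observations, and in the equicorrelated Gaussian example of Mary and Roquain (2021). Marandon et al. (2024) exclude ties explicitly, for both bounds. For an arbitrary $P$ satisfying (Exch), our proof gives the lower bound multiplied by the probability that the null observations are distinct, because it works conditionally on their values.

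**Remark 3.3.** Let $c=\alpha(n+1)/m$ and suppose that $c-\lfloor c\rfloor<1/m$. Ranks are integers, so $R_c=R_{\lfloor c\rfloor}$. Inequality (U) of Appendix A, applied with $\lfloor c\rfloor$, then shows that the lower bound of Theorem 3.1 is an equality. For $m=2$ and $\alpha=1/2$, this covers the values $n=4,8,12,\dots$ at which the simulations of Mary and Roquain (2021, Section 6.2) suggested equality. The same fact follows from the FDR formula of Marandon et al. (2024).

## 4 Optimality

Let $\mathcal P_{n,m}$ be the set of laws $P_0^{\otimes n}\otimes P_1\otimes\dots\otimes P_m$ with continuous factors. Let $\mathcal A_{n,m}$ be the subset on which $m_0<m$.

**Theorem 4.1.** *Let $\alpha,\gamma,\eta\in(0,1)$ and $1\le n\le\gamma m$. Every procedure $R$ satisfies at least one of*

$$
\sup_{P\in\mathcal P_{n,m}}\big\{\mathrm{FDR}(P,R)-\mathrm{FDR}(P,\mathrm{BH}^*_\alpha)\big\}\ge\frac12-\alpha,\tag{4.1}
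$$

$$
\sup_{P\in\mathcal A_{n,m}}P\Big(\mathrm{TDP}(P,R)<\mathrm{TDP}(P,\mathrm{BH}^*_{\alpha(1-\eta)})\Big)\ge\frac12-\gamma\log(e/\gamma).\tag{4.2}
$$

Theorem 5.1 of Mary and Roquain (2021) is this statement for $\alpha<1/4$, with the error term $\gamma^{1/3}\big(1+(\alpha(1-\eta))^{-1/2}\big)$ in place of $\gamma\log(e/\gamma)$. It follows from Theorem 4.1, because $\gamma\log(e/\gamma)\le2\gamma^{1/2}\le 2\gamma^{1/3}$.

The proof, in Appendix B, keeps their strategy of comparing two laws that are hard to tell apart, which was inspired by Roquain and Verzelen (2022). It is short because our second law is the first one conditioned on a likely event.

## 5 Conclusion and discussion

Both FDR bounds come from the case in which everything is rejected. There, the false discovery proportion is the product of $m_0/(n+1)$ and $(n+1)/m$. Without ties, deleting minima preserves the mean of the first factor. The second factor cannot jump from above $c$ to below $\lfloor c\rfloor$ in one deletion. The gap between the two bounds is therefore an overshoot, which vanishes when $c$ is an integer.

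The proof uses no property of BH beyond its definition, and it does not use the validity of the individual $p$-values. The leave-one-out method remains useful for other purposes, such as procedures that estimate $m_0$, which we have not considered.

## Appendix A: Proof of Theorem 3.1

By (Exch), applying an independent uniform permutation to the null observations does not change the law of $Z$. Conditioning on the unpermuted sample, we may therefore assume that $Z$ is *shuffled*: the alternatives are constants, and the null observations are a fixed list of values placed in uniformly random order. From now on, $\mathcal H_0$ is simply the set of test indices that take part in the shuffle.

Fix $c\ge0$. We show by induction on $n+m$ that every shuffled sample, with $n,m\ge0$, satisfies

$$
\mathrm{FDR}(R_c)\le c\,\frac{m_0}{n+1},\tag{U}
$$

$$
\mathrm{FDR}(R_c)\ge\lfloor c\rfloor\,\frac{m_0}{n+1}\quad\text{if the null values are distinct and }\lfloor c\rfloor m\le n+1.\tag{L}
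$$

Taking $c=\alpha(n+1)/m$ gives the theorem, since then $\lfloor c\rfloor m\le\alpha(n+1)\le n+1$.

**Case 1: $cm<1$.** This includes the empty sample. Every rank exceeds $cm$, so nothing is rejected and the FDR is $0$. The integer $\lfloor c\rfloor m_0\le cm$ is also $0$, so (U) and (L) hold.

**Case 2: $cm\ge n+1$.** Every rank is at most $cm$, so everything is rejected and

$$
\mathrm{FDR}(R_c)=\frac{m_0}{m}=\frac{n+1}{m}\cdot\frac{m_0}{n+1}.
$$

The factor $(n+1)/m$ is at most $c$, and it is at least $\lfloor c\rfloor$ under the hypothesis of (L).

**Case 3: $1\le cm<n+1$.** Note that $n\ge1$. Delete all observations equal to the minimum of $Z$, and let $n',m',m_0'$ be the new counts. Given the deleted positions, what remains is a smaller shuffled sample. We check three points.

(a) *The rejection set is unchanged.* A deleted $X_i$ had rank $n+1>cm$, so it belonged to none of $S_0,\dots,S_m$. A remaining $X_i$ exceeds every deleted $Y_j$, so it keeps its rank. Hence $S_0,\dots,S_m$ are unchanged. So is $R_c$, since no $k>m'$ satisfies $|S_k|\ge k$.

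(b) *The hypothesis of* (L) *is inherited.* With distinct null values, $n'\ge n-1$. The integer $\lfloor c\rfloor m$ is smaller than $n+1$, so $\lfloor c\rfloor m'\le\lfloor c\rfloor m\le n\le n'+1$.

(c) *We have $\mathbb E[m_0'/(n'+1)]\le m_0/(n+1)$, with equality if the null values are distinct.* Deleting an alternative does not affect the ratio. A given entry of the null list lies in the test sample with probability $m_0/(n+m_0)$, so after its deletion the ratio has mean

$$
\frac{m_0}{n+m_0}\cdot\frac{m_0-1}{n+1}+\frac{n}{n+m_0}\cdot\frac{m_0}{n}=\frac{m_0}{n+1}.\tag{A.1}
$$

If several null entries tie for the minimum, delete them one at a time. Identity (A.1) applies conditionally to each deletion while the NTS is nonempty, and afterwards the ratio can only decrease.

Now apply the induction hypothesis to the smaller sample and average over the deleted positions. Points (a) and (c) give (U), and together with (b) they give (L). $\qquad\blacksquare$

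## Appendix B: Proof of Theorem 4.1

Let $Q$ be the uniform law on $[0,1]^{n+m}$. Under $Q$ all nulls are true, so $\mathrm{FDR}(Q,R)=Q(R\ne\emptyset)$. The oracle $p$-values are independent and uniform, so $\mathrm{FDR}(Q,\mathrm{BH}^*_\alpha)\le\alpha$ by Benjamini and Hochberg (1995, Theorem 1). Suppose that (4.1) fails. Then $Q(R=\emptyset)>1/2$.

Put $s=\gamma^{1/m}$, and let $P$ be $Q$ conditioned on $\{\max_jY_j\le s\}$. This is a product law, with $P_0$ uniform on $[0,s]$ and each $X_i$ uniform on $[0,1]$. All nulls are thus false, and $P\in\mathcal A_{n,m}$.

Under $P$, any $X_i>s$ has oracle $p$-value $0$, so it is a true discovery of the oracle at every level. The probability in (4.2) is therefore at least

$$
P\big(R=\emptyset,\ \max_iX_i>s\big)\ \ge\ Q\big(R=\emptyset,\ \max_iX_i>s,\ \max_jY_j\le s\big)\ \ge\ \tfrac12-s^m-(1-s^n).
$$

Finally, $s^m=\gamma$ and $1-s^n\le n\log(1/s)\le\gamma\log(1/\gamma)$, which gives (4.2). $\qquad\blacksquare$
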